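\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FNP}{\mathrm{FNP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FNR}{\mathrm{FNR}}
\newcommand{\mFDR}{\mathrm{mFDR}}
\newcommand{\mFNR}{\mathrm{mFNR}}
\newcommand{\opt}{\mathsf{FNR}^*_n}
\newcommand{\mopt}{\mathsf{mFNR}^*_n}
\newcommand{\GCM}{\mathsf{GCM}_n}
\newcommand{\mmse}{\mathsf{mmse}_n}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Large-scale Multiple Testing under Strong Dependence:\\ The Optimal FDR-FNR Tradeoff and Its Critical Windows}
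\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n$ independent observations from the two-group model, Nie and Wu showed that the optimal tradeoff between the false discovery rate (FDR) and the false non-discovery rate (FNR) converges to the greatest convex minorant of the tradeoff between their marginal versions. They extended this formula to Gaussian noise whose covariance tends to the identity in spectral norm, and left strong dependence open. We treat the normal mean model with no condition on the correlation matrix. A finite-sample inequality shows that the formula holds, to any prescribed accuracy, for all signal strengths bounded away from zero except on a set of Lebesgue measure $O(n^{-1/2})$. This order is optimal: at every signal strength and every nontrivial FDR level, there are well-conditioned correlation matrices for which the formula fails throughout a window of width of order $n^{-1/2}$. Away from such windows we also determine the optimal tradeoff under high-probability control, with a strong converse. Finally, we find the limiting tradeoff of every stationary model and show that the formula holds whenever the observations are ergodic. This answers the question of Nie and Wu on hidden Markov models.
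\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and problem formulation}

The false discovery rate \cite{BH95} and the false non-discovery rate \cite{GW02} measure the two kinds of error made by a multiple testing procedure. The best tradeoff between them is well understood for independent test statistics. In applications the statistics are often strongly correlated, and an optimal procedure then uses all of them to decide on each hypothesis. This paper studies the resulting tradeoff.

Let $\theta\in\{0,1\}^n$ be random labels, with $\theta_i=0$ for a null hypothesis, and let $X$ be the data. A decision rule is a possibly randomized function $\delta\in\{0,1\}^n$ of $X$. Its fractions of discoveries, false discoveries and missed signals are
\[
U=\frac1n\sum_{i=1}^n\delta_i,\qquad V=\frac1n\sum_{i=1}^n\delta_i(1-\theta_i),\qquad T=\frac1n\sum_{i=1}^n(1-\delta_i)\theta_i .
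\]
With $0/0=0$, the false discovery and false non-discovery proportions are $\FDP=V/U$ and $\FNP=T/(1-U)$. The associated rates and marginal rates are
\[
\FDR=\E[\FDP],\qquad \FNR=\E[\FNP],\qquad \mFDR=\frac{\E V}{\E U},\qquad \mFNR=\frac{\E T}{1-\E U}.
\]
We compare the two fundamental limits
\[
\opt(\alpha)=\inf\{\FNR(\delta):\FDR(\delta)\le\alpha\},\qquad
\mopt(\alpha)=\inf\{\mFNR(\delta):\mFDR(\delta)\le\alpha\}.
\]
Write $\GCM$ for the greatest convex minorant (GCM) of $\mopt$ on $[0,1]$. The main theorem of Nie and Wu \cite[Theorem 1]{NW23} states that if the pairs $(\theta_i,X_i)$ are iid, then
\begin{equation}\label{eq:formula}
\opt(\alpha)-\GCM(\alpha)\to0 .
\end{equation}
We call \eqref{eq:formula} the \emph{GCM formula}.

Our principal setting is the two-group normal mean model
\begin{equation}\label{eq:model}
X=\mu\theta+\Sigma^{1/2}Z,\qquad \theta_i\overset{\rm iid}{\sim}\mathrm{Bern}(\pi_1),\qquad Z\sim\calN(0,I_n)\text{ independent of }\theta .
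\end{equation}
Here $\mu>0$ is the signal strength, $\pi_1=1-\pi_0\in(0,1)$, and $\Sigma=\Sigma_n$ is an arbitrary correlation matrix, possibly singular. We write $\opt(\alpha;\mu)$ and $\GCM(\alpha;\mu)$ to display the dependence on $\mu$.

\subsection{Earlier work on dependent data}

Under any joint law, optimal rules are based on the local false discovery rates (Lfdr)
\[
W_i=\Prob(\theta_i=0\mid X),\qquad i=1,\dots,n .
\]
The mFDR is optimally controlled by comparing each $W_i$ with a fixed cutoff \cite{SC07,SC09,XCML11}. For the FDR, Heller and Rosset \cite{HR21} characterized the optimal rule at finite $n$ by Lagrangian duality and showed that its cutoff depends on the whole sample. These results identify the optimal rules, but not the relation between the two optimal values. Data-driven procedures for hidden Markov models are studied in \cite{SC09,ACG22}. For linear models with isotropic Gaussian design, a limiting tradeoff was derived by the nonrigorous replica method in \cite{ALM22}.

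The closest results are in \cite[Sections 6 and 7]{NW23}. There, \eqref{eq:formula} is proved in the model \eqref{eq:model} when $\|\Sigma_n-I_n\|\to0$ in spectral norm, and also for labels with a fixed non-null proportion. The case of $m$-dependent labels is sketched. The two proofs approximate $W_i$ by $\Prob(\theta_i=0\mid X_i)$, which is not possible once the dependence is informative. Strongly dependent data are posed there as an open problem, together with the specific question of whether \eqref{eq:formula} holds for hidden Markov models.

\subsection{Main results}

In the model \eqref{eq:model}, the accuracy of the GCM formula is controlled by the minimum mean squared error (MMSE)
\[
\mmse(\mu)=\frac1n\E\|\theta-\E[\theta\mid X]\|^2=\frac1n\sum_{i=1}^n\E[W_i(1-W_i)]\in[0,1/4].
\]
Data at a given signal strength can be simulated from data at a larger one by rescaling and adding noise. Hence $\mmse$, $\opt$ and $\GCM$ are all nonincreasing in $\mu$.

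\begin{theorem}[Optimal FDR control under arbitrary correlation]\label{thm:main}
In the model \eqref{eq:model}, for all $n$, $\pi_1$, $\Sigma$, $\mu>0$, $h\in(0,1]$ and $\alpha\in(0,1)$,
\begin{equation}\label{eq:main}
|\opt(\alpha;\mu)-\GCM(\alpha;\mu)|\le\frac{11}{\alpha}
\Big(\mmse(\mu)-\mmse(\mu+h)+\big((\mu\wedge1)h\sqrt n\big)^{-1/4}\Big)^{1/4}.
\end{equation}
Moreover, there is a two-valued random integer $K$, independent of the data, such that rejecting the $K$ hypotheses with the smallest $W_i$ gives $\FDR\le\alpha$ and an FNR within the same distance of $\GCM(\alpha;\mu)$.

In particular, for $\epsilon,\mu_0>0$ there is $C=C(\epsilon,\mu_0)$ such that, for all $n\ge C$, $\pi_1$ and $\Sigma$,
\[
|\opt(\alpha;\mu)-\GCM(\alpha;\mu)|\le\epsilon/\alpha\qquad\text{for all }\alpha\in(0,1)
\]
holds at every $\mu\ge\mu_0$ outside a set of Lebesgue measure at most $C/\sqrt n$.
\end{theorem}

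From now on $\pi_1$ is fixed in asymptotic statements. Call a sequence $(\Sigma_n)$ \emph{regular at} $\mu$ if
\[
\mmse(\mu)-\mmse(\mu+c/\sqrt n)\to0\qquad\text{for every }c>0 .
\]
If $\mmse$ converges pointwise, the sequence is regular at each continuity point of the limit, and hence at all but countably many $\mu$. If $\|\Sigma_n-I_n\|\to0$, comparison with the covariances $(1\pm o(1))I_n$ shows that the limit is the continuous scalar MMSE. Thus the sequences treated in \cite{NW23} are regular everywhere.

\begin{corollary}\label{cor:main}
Let $(\Sigma_n)$ be any sequence of correlation matrices, $\mu>0$ and $\alpha\in(0,1)$.
\begin{enumerate}
\item[(a)] If $(\Sigma_n)$ is regular at $\mu$, then \eqref{eq:formula} holds.
\item[(b)] Without any regularity assumption, if $h_n\to0$ and $h_n\sqrt n\to\infty$, then
\[
\GCM(\alpha;\mu+h_n)-o(1)\le\opt(\alpha;\mu)\le\GCM(\alpha;\mu-h_n)+o(1).
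\]
\item[(c)] Independence is asymptotically least favorable: $\limsup_n\opt(\alpha;\mu)$ is at most the limit obtained for $\Sigma_n=I_n$.
\end{enumerate}
\end{corollary}

The next result extends \cite[Theorem 2]{NW23}. Its converse is of the strong type: the probability of beating the marginal tradeoff tends to zero.

\begin{theorem}[Optimal FDP control with high probability]\label{thm:hp}
Suppose that $(\Sigma_n)$ is regular at $\mu$, and fix $\alpha,\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] Some sequence of rules satisfies $\Prob(\FDP\le\alpha+\epsilon,\ \FNP\le\mopt(\alpha)+\epsilon)\to1$.
\item[(b)] Every sequence of rules satisfies $\Prob(\FDP\le\alpha-\epsilon,\ \FNP\le\mopt(\alpha)-\epsilon)\to0$.
\end{enumerate}
\end{theorem}

One might hope that \eqref{eq:formula} holds at every $\mu$, at least when $\Sigma_n$ is well conditioned. This is false, and the order $n^{-1/2}$ of the exceptional set in Theorem~\ref{thm:main} cannot be reduced.

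\begin{theorem}[Critical windows]\label{thm:sharp}
For every $\mu_*>0$, $\pi_1\in(0,1)$ and $\alpha\in(0,\pi_0)$ there is $g>0$ with the following property. For each $\eta>0$ there are $c>0$ and correlation matrices $\Sigma_n$, with all eigenvalues in $[c,2]$, such that for all large $n$,
\[
\opt(\alpha;\mu)\le\eta\quad\text{and}\quad\GCM(\alpha;\mu)\ge g\qquad\text{whenever }|\mu-\mu_*|\le c/\sqrt n .
\]
\end{theorem}

For $\alpha\ge\pi_0$ both quantities vanish, so Theorem~\ref{thm:sharp} covers all nontrivial levels. Our last result allows arbitrary null and alternative distributions, and shows that ergodic models have no exceptional parameters.

\begin{theorem}[Stationary models]\label{thm:stat}
Let $(\theta_i,X_i)_{i\in\mathbb Z}$ be stationary, with $X_i$ in a standard Borel space, and test $\theta_1,\dots,\theta_n$ from $X=(X_1,\dots,X_n)$. For every $\alpha\in(0,1)$, both $\opt(\alpha)$ and $\GCM(\alpha)$ converge, with limits given by \eqref{eq:limits} below. If $(X_i)$ is ergodic, the two limits agree. They then equal the limit for an iid two-group model whose Lfdr is distributed as $\Prob(\theta_0=0\mid X_j,\,j\in\mathbb Z)$.
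\end{theorem}

A stationary hidden Markov model with an irreducible chain is ergodic \cite[Lemma 1]{Ler92}. The question in \cite{NW23} therefore has an affirmative answer.

\subsection{Proof ideas}

The GCM formula follows once the empirical distribution of $W_1,\dots,W_n$ concentrates. In the model \eqref{eq:model}, a single observation can affect every $W_i$, and there is no mixing or symmetry to exploit. Barbier and Panchenko \cite{BP22} proved concentration of the moments of this distribution for exchangeable inference problems with concentrating free energy. Their result concerns a model perturbed by side observations, an approach also used in \cite{Mon08}. We need a bound for the unperturbed model that is uniform in $\Sigma$.

We combine two known methods. The first is Marton's transportation method \cite{Mar86,Mar96}, with Talagrand's inequality \cite{Tal96} for the noise. We use it to show that a rule which does unusually well on some event can be made to do equally well on average, given $O(\sqrt n)$ nats of side information and a slightly stronger signal. The second is an area argument based on the I-MMSE identity \cite{GSV05}, in the spirit of the area theorems of coding theory (see, e.g., \cite{KKM17}). It shows that this much side information is worth little more than an increase of order $n^{-1/2}$ in $\mu$.

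The construction for Theorem~\ref{thm:sharp} is modeled on the first-order phase transitions of random linear estimation \cite{BDMK16,RXZ19}. It uses a first-moment overlap gap argument of the kind found in \cite{GZ17}.

\subsection{Organization}

Section~\ref{sec:prelim} expresses both tradeoffs through the empirical distribution of the Lfdr. Section~\ref{sec:proofs} proves the main results. Section~\ref{sec:ext} allows Markov labels together with arbitrarily correlated noise, and Section~\ref{sec:disc} lists what remains open. Auxiliary lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

In this section the joint law of $(\theta,X)$ is arbitrary.

\subsection{Auxiliary definitions and lemmas}

For a distribution $G$ on $[0,1]$ with quantile function $G^{-1}$, and $u,t\in[0,1]$, let
\[
L_G(u)=\int_0^uG^{-1}(x)\,dx,\qquad r_G(t)=\int(t-w)_+\,G(dw).
\]
These functions are convex conjugates on $[0,1]$:
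\begin{equation}\label{eq:conj}
r_G(t)=\max_u\{tu-L_G(u)\},\qquad L_G(u)=\max_t\{tu-r_G(t)\}.
\end{equation}
We may therefore define a distance by
\[
\rho(G,G')=\|L_G-L_{G'}\|_\infty=\|r_G-r_{G'}\|_\infty\le1 .
\]
It is at most $\E|W-W'|$ for any coupling of $W\sim G$ and $W'\sim G'$. Since $r_G-r_{G'}$ is $1$-Lipschitz and vanishes at $0$,
\begin{equation}\label{eq:L1}
\rho(G,G')^2\le2\int_0^1|r_G(t)-r_{G'}(t)|\,dt .
\end{equation}
We also record the identity
\begin{equation}\label{eq:v}
v(G):=\int w(1-w)\,G(dw)=r_G(1)-2\int_0^1r_G(t)\,dt .
\end{equation}

As in \cite{NW23}, put
\[
a_G(u)=\frac{L_G(u)}u,\qquad b_G(u)=1-\frac{L_G(1)-L_G(u)}{1-u},\qquad a_G(0)=b_G(1)=0 .
\]
Both take values in $[0,1]$, $a_G$ is nondecreasing, $b_G$ is nonincreasing, and
\begin{equation}\label{eq:ends}
b_G(0)\le b_G(u)+u,\qquad a_G(1)\le a_G(u)+1-u .
\end{equation}
For $\lambda\ge0$, let $\Psi_{\lambda,n}(G)$ be the minimum of $b_G(u)+\lambda a_G(u)$ over $u\in\{0,\frac1n,\dots,1\}$. Let $\Psi_{\lambda,\infty}(G)$ be the infimum over $u\in[0,1]$. The next lemma is proved in Appendix~\ref{app:cont}.

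\begin{lemma}\label{lem:cont}
For $n\in\mathbb N\cup\{\infty\}$,
$|\Psi_{\lambda,n}(G')-\Psi_{\lambda,\infty}(G)|\le2(1+\lambda)\sqrt{2\rho(G,G')+1/n}$.
\end{lemma}

\subsection{Optimal FDR and mFDR control}

Let $G_n$ be the empirical distribution of $W_1,\dots,W_n$, and let $\bar G_n=\E G_n$. The following lemma puts the known optimality of Lfdr thresholding \cite{XCML11,HR21} in the form we need. See Appendix~\ref{app:dual} for a proof.

\begin{lemma}\label{lem:dual}
We have $\mopt(\alpha)=\inf\{b_{\bar G_n}(u):a_{\bar G_n}(u)\le\alpha\}$. For $\alpha\in(0,1)$,
\[
\opt(\alpha)=\sup_{0\le\lambda\le1/\alpha}\{\E\Psi_{\lambda,n}(G_n)-\lambda\alpha\},\qquad
\GCM(\alpha)=\sup_{0\le\lambda\le1/\alpha}\{\Psi_{\lambda,\infty}(\bar G_n)-\lambda\alpha\}.
\]
\end{lemma}

\begin{lemma}\label{lem:gap}
For $\alpha\in(0,1)$,
\[
|\opt(\alpha)-\GCM(\alpha)|\le\frac4\alpha\sqrt{2\,\E\rho(G_n,\bar G_n)+1/n}.
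\]
The same bound holds with $\opt(\alpha)$ replaced by the FNR of some rule that has $\FDR\le\alpha$ and rejects the $K$ smallest $W_i$, where $K$ is two-valued and independent of the data.
\end{lemma}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:cont} and~\ref{lem:dual}, Jensen's inequality and $1+\lambda\le2/\alpha$.

For the second, let $G^\dagger$ have quantile function $\E G_n^{-1}$. Then $L_{G^\dagger}=\E L_{G_n}$, so $\rho(G^\dagger,\bar G_n)\le\E\rho(G_n,\bar G_n)$. Rejecting the $k$ smallest $W_i$ gives $(\FDR,\FNR)=(a_{G^\dagger}(k/n),b_{G^\dagger}(k/n))$. Choosing the best law of $K$ subject to $\FDR\le\alpha$ is a linear program over a simplex with one further constraint. It has an optimizer supported on at most two points. By duality its value is $\sup_{0\le\lambda\le1/\alpha}\{\Psi_{\lambda,n}(G^\dagger)-\lambda\alpha\}$, since larger $\lambda$ give negative terms. Apply Lemma~\ref{lem:cont} again.
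\end{proof}

\section{Proofs of main results}\label{sec:proofs}

We write $D(\cdot\|\cdot)$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information, both in nats, and abbreviate $\calN=\calN(0,I_n)$. We use two standard results.
\begin{itemize}
\item \emph{The I-MMSE identity} \cite{GSV05}. If $\xi$ is a bounded random vector and $Y_s=\sqrt s\,\xi+N$, with $N\sim\calN$ independent of $\xi$, then $I(\xi;Y_{s_1})=\frac12\int_0^{s_1}\E\|\xi-\E[\xi\mid Y_s]\|^2ds$.
\item \emph{Talagrand's inequality} \cite{Tal96}. For any law $q$ on $\mathbb R^n$ there is a coupling of $Z'\sim q$ and $Z\sim\calN$ with $\E\|Z'-Z\|^2\le2D(q\|\calN)$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}

For $t\in[0,1]$, define the gain
\[
g_t(\theta,\delta)=tU-V=\frac1n\sum_{i=1}^n\delta_i(t-1+\theta_i).
\]
Its conditional expectation given $X$ is maximized by $\delta_i=\mathbf 1\{W_i<t\}$, and the maximum is $r_{G_n}(t)$. The best expected gain at signal strength $\mu$ is therefore $R_t(\mu):=r_{\bar G_n}(t)$, which is nondecreasing in $\mu$. By \eqref{eq:v},
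\begin{equation}\label{eq:area}
2\int_0^1R_t(\mu)\,dt=\pi_1-\mmse(\mu).
\end{equation}

We first exchange side information for signal strength. Let $\tau=\frac1n\tr(\Sigma\,\Cov(\theta))$, which equals $\pi_0\pi_1\le1/4$.

\begin{lemma}\label{lem:trade}
Let $(\theta,X)$ follow \eqref{eq:model} with signal strength $\nu$. Let $S$ be any random vector on the same probability space, and put $J=I(\theta;S\mid X)$. For every $\nu'>\nu$ and every rule $\delta$ based on $(X,S)$,
\[
\E g_t(\theta,\delta)\le R_t(\nu')+\Big(\frac{2\tau J}{n(\nu'^2-\nu^2)}\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $A$ be the pseudoinverse of $\Sigma^{1/2}$ and let $s_1=\nu'^2-\nu^2$. For $s\in[0,s_1]$, put $Y_s=\sqrt sA\theta+N$, where $N\sim\calN$ is independent of $(\theta,X,S)$. Observing $X$ amounts to observing the projection of $\theta$ on $\ker\Sigma$ exactly, and $\nu A\theta$ in standard Gaussian noise. By sufficiency, $(X,Y_s)$ is equivalent to data at signal strength $\sqrt{\nu^2+s}\le\nu'$. For the same reason, the vector
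\[
e_s=\E[\theta\mid X,Y_s,S]-\E[\theta\mid X,Y_s]
\]
lies in the range of $\Sigma$.

Apply the I-MMSE identity to $\xi=A\theta$, conditionally on $X$ and conditionally on $(X,S)$, and subtract. This gives
\[
\frac12\int_0^{s_1}\E\|Ae_s\|^2ds=I(\theta;Y_{s_1}\mid X)-I(\theta;Y_{s_1}\mid X,S)=I(S;Y_{s_1}\mid X)\le J .
\]
The last two steps use that $Y_{s_1}$ is independent of $(X,S)$ given $\theta$. Choose $s$ with $\E\|Ae_s\|^2\le2J/s_1$. Since $e_s$ is a martingale increment of $\theta$, we have $\E[e_se_s^\top]\preceq\Cov(\theta)$. By Cauchy--Schwarz,
\[
(\E\|e_s\|^2)^2\le\E\|Ae_s\|^2\;\E\|\Sigma^{1/2}e_s\|^2\le2Jn\tau/s_1 .
\]
The claim now follows from
\[
\E g_t(\theta,\delta)\le\frac1n\sum_{i=1}^n\E\big(t-1+\E[\theta_i\mid X,Y_s,S]\big)_+\le R_t\big(\sqrt{\nu^2+s}\big)+\Big(\frac1n\E\|e_s\|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

The next lemma uses Marton's sequential coupling \cite{Mar96} and is proved in Appendix~\ref{app:couple}. The mutual information bound is what yields the exact width $n^{-1/2}$. Bounding the entropy of $\Delta$ by counting its possible supports would lose a logarithm.

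\begin{lemma}\label{lem:couple}
Let $P_\theta$ be the law of the labels in \eqref{eq:model}, and let $D(Q\|P_\theta)\le d$. There is a coupling of $\theta\sim P_\theta$ and $\theta'\sim Q$ such that $\Delta=\theta'-\theta$ satisfies
\[
\E\|\Delta\|_1\le\sqrt{2nd},\qquad I(\theta;\Delta)\le4d+4\sqrt{nd}.
\]
\end{lemma}

The main step is the following bound on the realized gain of an arbitrary rule.

\begin{proposition}\label{prop:conv}
Let $h\in(0,1]$ and $y=((\mu\wedge1)h\sqrt n)^{-1}$. At signal strength $\mu$, every rule $\delta$ and every $t\in[0,1]$ satisfy
\[
\E\big(g_t(\theta,\delta)-R_t(\mu+h)\big)_+\le2y^{1/4}.
\]
\end{proposition}

\begin{proof}
We may assume $y\le1$. By conditioning on any internal randomization, we may also assume that $\delta$ is deterministic. Put $\nu=\mu+h/2$ and $\sigma^2=\mu^{-2}-\nu^{-2}$, and represent the data as
\begin{equation}\label{eq:split}
X/\mu=\theta+\Sigma^{1/2}(Z_1/\nu+\sigma Z_2),
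\end{equation}
where $(\theta,Z_1,Z_2)$ has law $P=P_\theta\otimes\calN\otimes\calN$. Let $E=\{g_t(\theta,\delta(X))>R_t(\mu+h)\}$. There is nothing to prove if $P(E)=0$, so write $P(E)=e^{-d}$.

Draw $(\theta',Z_1',Z_2')$ from $Q=P(\cdot\mid E)$, and define $X'$ from this triple by \eqref{eq:split}. The quantity to be bounded equals
\begin{equation}\label{eq:target}
e^{-d}\big(\E g_t(\theta',\delta(X'))-R_t(\mu+h)\big).
\end{equation}
By the chain rule, $d=D(Q\|P)=d_0+d_1+d_2$. The three nonnegative terms are the divergences of $\theta'$, of $Z_1'$ given $\theta'$, and of $Z_2'$ given $(\theta',Z_1')$.

\emph{Step 1: a coupling.} Given $(\theta',Z_1',Z_2')$, draw $\theta$ and $Z_1$ independently as follows. Draw $\theta$ from its conditional law given $\theta'$ in Lemma~\ref{lem:couple}. Draw $Z_1$ from its conditional law given $Z_1'$ in Talagrand's coupling of $\mathrm{Law}(Z_1'\mid\theta')$ with $\calN$. Then $Z_1\sim\calN$ is independent of $(\theta,\theta')$, and $\E\|Z_1'-Z_1\|^2\le2d_1$. In particular,
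\[
X^+=\nu\theta+\Sigma^{1/2}Z_1
\]
follows the unconditioned model at signal strength $\nu$. Define the side information $S=(\Delta,S_2)$ by
\[
\Delta=\theta'-\theta,\qquad S_2=Z_2'+\frac{Z_1'-Z_1}{\nu\sigma}.
\]
Since $X'/\mu=X^+/\nu+\Delta+\sigma\Sigma^{1/2}S_2$, the decision $\delta(X')$ is a rule based on $(X^+,S)$.

\emph{Step 2: the size of the side information.} If a law $q$ has mean $m$, Talagrand's inequality gives $\|m\|^2\le2D(q\|\calN)$. Hence its translate $q_z$ by a vector $z$ satisfies
\[
D(q_z\|\calN)=D(q\|\calN)+\langle z,m\rangle+\|z\|^2/2\le2D(q\|\calN)+\|z\|^2 .
\]
Let $\Xi=(\theta,\theta',Z_1,Z_1')$. The law of $Z_2'$ given $\Xi$ is its law given $(\theta',Z_1')$. Also $\nu^2\sigma^2\ge h/\mu$ and $\mu+h\le2\nu$. Therefore
\[
I(\Xi;S_2)\le\E D(\mathrm{Law}(S_2\mid\Xi)\|\calN)\le2d_2+2d_1\mu/h\le4d\nu/h .
\]
Since $X^+$ is a function of $(\theta,Z_1)$, and $Z_1$ is independent of $(\theta,\Delta)$,
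\[
J:=I(\theta;S\mid X^+)\le I(\theta,Z_1;\Delta,S_2)\le I(\theta;\Delta)+I(\Xi;S_2)\le4d+4\sqrt{nd}+4d\nu/h .
\]

\emph{Step 3: removing the side information.} Apply Lemma~\ref{lem:trade} with $\nu'=\mu+h$. As $\nu'^2-\nu^2\ge h\nu$,
\[
\frac{2\tau J}{n(\nu'^2-\nu^2)}\le\frac{2d}{nh\nu}+\frac{2\sqrt d}{\sqrt n\,h\nu}+\frac{2d}{nh^2}\le(4d+2\sqrt d)\,y .
\]
Replacing $\theta$ by $\theta'$ changes the gain by at most $\|\Delta\|_1/n$, and $n^{-1/2}\le y\le y^{1/4}$. Thus \eqref{eq:target} is at most
\[
e^{-d}\big(\sqrt{2d}+(4d+2\sqrt d)^{1/4}\big)y^{1/4}\le2y^{1/4},
\]
because $2d\le e^{2d}$ and $4d+2\sqrt d\le e^{4d}$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Let $\omega=\mmse(\mu)-\mmse(\mu+h)+y^{1/4}$. Apply Proposition~\ref{prop:conv} to $\delta_i=\mathbf 1\{W_i<t\}$, and use Jensen's inequality conditionally on $X$. Since $r_{G_n}(t)$ has mean $R_t(\mu)$,
\[
\E|r_{G_n}(t)-R_t(\mu)|=2\E(r_{G_n}(t)-R_t(\mu))_+\le2\big(R_t(\mu+h)-R_t(\mu)\big)+4y^{1/4}.
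\]
Integrating over $t$ and using \eqref{eq:L1} and \eqref{eq:area}, we obtain
\begin{equation}\label{eq:conc}
\E\rho(G_n,\bar G_n)^2\le8\omega .
\end{equation}
We have $1/n\le\sqrt\omega$ and $4(2\sqrt8+1)^{1/2}<11$. So Lemma~\ref{lem:gap} gives \eqref{eq:main} and the claim about $K$.

For the last assertion, assume without loss of generality that $\mu_0\le1$. Put $\eta=\frac12(\epsilon/11)^4$ and $h=(\eta^4\mu_0\sqrt n)^{-1}$, which is at most $1$ for large $n$. Then $y^{1/4}\le\eta$ for all $\mu\ge\mu_0$. The required bound thus holds unless $\mmse(\mu)-\mmse(\mu+h)>\eta$. This difference is nonnegative, and its integral over $\mu\ge\mu_0$ is at most $h/4$. It therefore exceeds $\eta$ on a set of measure at most $h/(4\eta)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If the sequence is regular at $\mu$, a diagonal argument gives $h_n\to0$ such that
\begin{equation}\label{eq:diag}
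h_n\sqrt n\to\infty,\qquad\mmse(\mu)-\mmse(\mu+h_n)\to0 .
\end{equation}
Part (a) follows from \eqref{eq:main}.

For (b), fix $\epsilon>0$ and take $\mu_0=\mu/2$. For large $n$, each of $[\mu-h_n,\mu]$ and $[\mu,\mu+h_n]$ contains a point outside the exceptional set of Theorem~\ref{thm:main}. Now use monotonicity in the signal strength.

For (c), the optimal marginal rules for $\Sigma=I_n$ decide on $\theta_i$ from $X_i$ alone, so their mFDR and mFNR are the same under every $\Sigma$. Hence $\GCM(\alpha;\mu-h_n)$ is at most its value for $\Sigma=I_n$. By Lemmas~\ref{lem:cont} and~\ref{lem:dual}, that value does not depend on $n$ and is continuous in the signal strength. Combine this with (b), and with (a) for $\Sigma_n=I_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hp}}

Write $L,a,b$ for $L_{\bar G_n},a_{\bar G_n},b_{\bar G_n}$, and let $\bar\theta=\frac1n\sum_i\theta_i$. Note that
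\[
T=\bar\theta-U+V,\qquad(1-u)b(u)=\pi_1-u+L(u).
\]
Take $h_n$ as in \eqref{eq:diag}. By \eqref{eq:L1} and \eqref{eq:area}, $R_t(\mu+h_n)-R_t(\mu)\to0$ uniformly in $t$. For any sequence of rules and each $t$, Proposition~\ref{prop:conv} then gives $\E(tU-V-R_t(\mu))_+\to0$. The expression inside is $1$-Lipschitz in $t$, so a finite grid allows us to take the supremum over $t$ inside the expectation. By \eqref{eq:conj},
\begin{equation}\label{eq:real}
\E(L(U)-V)_+\to0 .
\end{equation}

We first prove (b). With probability tending to one, $(L(U)-V)_++|\bar\theta-\pi_1|<\epsilon^2/2$. Suppose that this holds and that $\FDP\le\alpha-\epsilon$. We claim that $\FNP>\mopt(\alpha)-\epsilon$.
\begin{itemize}
\item If $U\le\epsilon/2$, then $\FNP\ge\bar\theta-U>\pi_1-\epsilon\ge\mopt(\alpha)-\epsilon$.
\item If $U\ge1-\epsilon/2$, then $\FDP\ge U-\bar\theta>\pi_0-\epsilon$. Hence $\alpha>\pi_0$ and $\mopt(\alpha)=0$.
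\item Otherwise $a(U)<\FDP+\epsilon\le\alpha$, so $\mopt(\alpha)\le b(U)<\FNP+\epsilon$.
\end{itemize}

For (a), choose $u_n$ with $a(u_n)\le\alpha$ and $b(u_n)\le\mopt(\alpha)+1/n$. Reject nothing if $u_n<\epsilon/2$, and reject everything if $u_n>1-\epsilon/2$. In these cases the claim follows from \eqref{eq:ends} and the law of large numbers for $\bar\theta$.

In the remaining case, reject the $\lfloor nu_n\rfloor$ smallest $W_i$. Then $U$ is deterministic, and $\E V=\E L_{G_n}(U)=L(U)+o(1)$ by \eqref{eq:conc}. Together with \eqref{eq:real}, this gives $\E|V-L(U)|\to0$. Since $u_n$ stays away from $0$ and $1$, both $\FDP-a(u_n)$ and $\FNP-b(u_n)$ tend to zero in probability. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $\calG_\nu$ be the law of the Lfdr when $\Sigma=I_n$ and the signal strength is $\nu$. Let $\calG_\infty$ be its law when the labels are observed exactly, which has mass $\pi_1$ at $0$ and mass $\pi_0$ at $1$. We construct a model in which $G_n$ is close to $\calG_\infty$ or to $\calG_{\mu_*}$, each with a prescribed probability. The two lemmas below are proved in Appendices~\ref{app:slope} and~\ref{app:phases}.

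\begin{lemma}\label{lem:slope}
If $\Sigma$ is nonsingular, then $|\frac{d}{d\mu}\mmse(\mu)|\le\sqrt n/\mu$ and $\E\|\Cov(\theta\mid X)\|_{\rm F}^2\le\|\Sigma\|\,n^{3/2}/\mu^2$.
\end{lemma}

\begin{lemma}\label{lem:phases}
Fix $\mu_*>0$, $\pi_1$ and $\epsilon\in(0,1/4)$. There are $c_0,\kappa_1>0$ and, for all large $n$, a continuous path $(\Sigma(\kappa))_{0\le\kappa\le\kappa_1}$ of correlation matrices with eigenvalues in $[c_0,2]$ and $\Sigma(0)=I_n$, such that, uniformly over $|\mu-\mu_*|\le n^{-1/2}$:
\begin{enumerate}
\item[(i)] $\min\{\rho(G_n,\calG_\infty),\rho(G_n,\calG_{\mu_*})\}\le2\sqrt\epsilon$ with probability $1-o(1)$, uniformly in $\kappa$;
\item[(ii)] $\mmse(\mu)\le\epsilon$ at $\kappa=\kappa_1$.
\end{enumerate}
\end{lemma}

Put $p=1-\alpha/\pi_0\in(0,1)$ and $v_*=v(\calG_{\mu_*})>0$, and take $\epsilon<(1-p)v_*$. In what follows $n$ is large, and implied constants depend only on $\mu_*,\pi_1,\alpha$.

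Along the path, $\mmse(\mu_*)$ moves continuously from $v_*$ to a value at most $\epsilon$. Choose $\Sigma_n$ on the path so that it equals $(1-p)v_*$. By Lemma~\ref{lem:slope},
\[
\mmse(\mu)=(1-p)v_*+O(\epsilon)\qquad\text{for }|\mu-\mu_*|\le\epsilon/\sqrt n .
\]
Fix such a $\mu$, and let $E=\{\rho(G_n,\calG_\infty)\le2\sqrt\epsilon\}$. By \eqref{eq:v}, the functional $v$ is $3$-Lipschitz with respect to $\rho$. So (i) gives
\[
\mmse(\mu)=\E v(G_n)=(1-\Prob(E))v_*+O(\sqrt\epsilon).
\]
Consequently $\Prob(E)=p+O(\sqrt\epsilon)$.

We have $\Psi_{\lambda,\infty}(\calG_\infty)=0$ by taking $u=\pi_1$, and $\Psi_{\lambda,\infty}(\calG_{\mu_*})\le\lambda\pi_0$ by taking $u=1$. Since $(1-p)\pi_0=\alpha$, Lemmas~\ref{lem:cont} and~\ref{lem:dual} give
\[
\opt(\alpha;\mu)\le\sup_{0\le\lambda\le1/\alpha}\{(1-p)\lambda\pi_0-\lambda\alpha\}+O(\epsilon^{1/4})=O(\epsilon^{1/4}).
\]

On the other hand, $\rho(\bar G_n,M)=O(\sqrt\epsilon)$ for $M=p\calG_\infty+(1-p)\calG_{\mu_*}$. The mass of $M$ at $1$ is exactly $p\pi_0$. For $u_1=1-p\pi_0$ we thus have $a_M(u_1)=\alpha/u_1>\alpha$, while $b_M(u)>0$ for $u<u_1$. Choose $u_0<u_1$ with $a_M(u_0)>\alpha$, and set $\lambda=b_M(u_0)/a_M(u_0)\in(0,1/\alpha)$. Monotonicity of $a_M$ and $b_M$ gives $\Psi_{\lambda,\infty}(M)\ge\lambda a_M(u_0)$. Hence
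\[
\GCM(\alpha;\mu)\ge\lambda(a_M(u_0)-\alpha)-O(\epsilon^{1/4}).
\]
The number $g=\frac12\lambda(a_M(u_0)-\alpha)$ is positive and does not depend on $\epsilon$. Take $\epsilon$ small enough, and put $c=c_0\wedge\epsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:stat}}

Let $W_i^*=\Prob(\theta_i=0\mid X_j,\,j\in\mathbb Z)$. By stationarity, this is a fixed function of the $i$-th shift of $(X_j)$. Let $G_*$ be the conditional law of $W_0^*$ given the shift-invariant $\sigma$-field of $(X_j)$.

For $k<i\le n-k$, the data include $X_{i-k},\dots,X_{i+k}$. Therefore
\[
\E(W_i-W_i^*)^2\le\E\big(\Prob(\theta_0=0\mid X_{-k},\dots,X_k)-W_0^*\big)^2 .
\]
The right side tends to zero as $k\to\infty$, by martingale convergence. Thus $\frac1n\sum_i\E|W_i-W_i^*|\to0$. By the ergodic theorem, $\frac1n\sum_i(t-W_i^*)_+\to r_{G_*}(t)$ in $L^1$ for each $t$. Now \eqref{eq:L1} gives
\[
\rho(\bar G_n,\E G_*)\le\E\rho(G_n,G_*)\to0 .
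\]
By Lemmas~\ref{lem:cont} and~\ref{lem:dual},
\begin{equation}\label{eq:limits}
\begin{aligned}
\opt(\alpha)&\to\sup_{0\le\lambda\le1/\alpha}\{\E\Psi_{\lambda,\infty}(G_*)-\lambda\alpha\},\\
\GCM(\alpha)&\to\sup_{0\le\lambda\le1/\alpha}\{\Psi_{\lambda,\infty}(\E G_*)-\lambda\alpha\}.
\end{aligned}
\end{equation}
If $(X_j)$ is ergodic, then $G_*$ is almost surely the law of $W_0^*$. The two limits then agree and depend only on that law. \qed

\section{Extension to Markov labels}\label{sec:ext}

The two kinds of dependence considered in \cite{NW23}, in the labels and in the noise, can be allowed at the same time.

\begin{theorem}\label{thm:markov}
In \eqref{eq:model}, let $\theta$ be a stationary Markov chain with transition probabilities $p(\cdot\mid\cdot)$, where $\zeta=|p(1\mid1)-p(1\mid0)|<1$. Then Theorem~\ref{thm:main}, Corollary~\ref{cor:main}(a)--(b) and Theorem~\ref{thm:hp} remain valid, with $11$ replaced by a constant depending on $\zeta$, and with $C$ also depending on $\zeta$.
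\end{theorem}

\begin{proof}
Independence of the labels was used only to bound $\tau$, for the law of large numbers for $\bar\theta$, and in Lemma~\ref{lem:couple}. The inequality $|\Cov(\theta_i,\theta_j)|\le\zeta^{|i-j|}/4$ gives the law of large numbers and $\tau\le\frac{1+\zeta}{4(1-\zeta)}$.

For Lemma~\ref{lem:couple}, use the construction in Appendix~\ref{app:couple} with $p_i=p(\cdot\mid\theta_{i-1})$. Also put $p_i'=p(\cdot\mid\theta_{i-1}')$. For $i=1$ both are the stationary law, and we set $\Delta_0=0$. Again $\theta'\sim Q$, and now $\sum_i\E D(q_i\|p_i')\le d$. Moreover,
\[
\Prob(\Delta_i\ne0)=\E\,\TV(q_i,p_i)\le\E\,\TV(q_i,p_i')+\zeta\,\Prob(\Delta_{i-1}\ne0).
\]
Summing over $i$ and applying Pinsker's inequality gives $\E\|\Delta\|_1\le\sqrt{nd/2}/(1-\zeta)$.

On $\{\Delta_{i-1}=0\}$ we have $p_i=p_i'$, and we bound the $i$-th term of $I(\theta;\Delta)$ as in Appendix~\ref{app:couple}. On $\{\Delta_{i-1}\ne0\}$ we bound it by $\log3$. Hence
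\[
I(\theta;\Delta)\le4d+4\sqrt{nd}+(\log3)\,\E\|\Delta\|_1 .
\]
Lemma~\ref{lem:couple} thus holds up to factors depending on $\zeta$, and the rest of the proofs is unchanged.
\end{proof}

\section{Conclusions and Discussions}\label{sec:disc}

The GCM formula of Nie and Wu holds in all stationary ergodic models. In the normal mean model it holds for every correlation matrix, except at signal strengths where the MMSE drops by a constant within a distance of order $n^{-1/2}$. Such drops can occur with bounded condition number, and the formula can then fail. In our example the data are either almost perfectly informative or hardly more informative than independent observations. An FDR-controlling rule can spend its whole error budget on the second event, and convexifying the marginal tradeoff does not account for this.

Several questions remain. The order of the exceptional set is optimal, but we do not claim that the exponents $1/4$ in \eqref{eq:main} are. The rules considered are oracles: they require the joint law, and we give no efficient method for computing $W_i$ for a general $\Sigma$. Finally, outside the stationary setting we have treated only Gaussian noise with a common non-null mean. It would be interesting to know whether Theorem~\ref{thm:main} extends to random effect sizes.

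\appendix

\section{Proofs of auxiliary results}\label{app}

\subsection{Proof of Lemma~\ref{lem:cont}}\label{app:cont}

Write $\rho=\rho(G,G')$ and $\eta=\sqrt{2\rho+1/n}\ge\rho$. We may assume $\eta>0$. Fix $u\in[0,1]$.
\begin{itemize}
\item If $u<\eta$, take $u'=0$. By \eqref{eq:ends}, $b_{G'}(0)\le b_G(u)+2\eta$, while $a_{G'}(0)=0$.
\item If $u>1-\eta$, take $u'=1$. Likewise, $a_{G'}(1)\le a_G(u)+2\eta$, while $b_{G'}(1)=0$.
\item Otherwise take a grid point $u'$ with $|u-u'|\le1/n$, or $u'=u$ if $n=\infty$. Then
\[
u\,|a_{G'}(u)-a_{G'}(u')|=\Big|\int_{u'}^u\big((G')^{-1}(x)-a_{G'}(u')\big)dx\Big|\le1/n ,
\]
and similarly $(1-u)|b_{G'}(u)-b_{G'}(u')|\le1/n$. Also $u|a_G(u)-a_{G'}(u)|\le\rho$ and $(1-u)|b_G(u)-b_{G'}(u)|\le2\rho$. So $a_{G'}(u')\le a_G(u)+\eta$ and $b_{G'}(u')\le b_G(u)+\eta$.
\end{itemize}
It follows that $\Psi_{\lambda,n}(G')\le\Psi_{\lambda,\infty}(G)+2(1+\lambda)\eta$. For the other direction, exchange $G$ and $G'$ and use $\Psi_{\lambda,\infty}\le\Psi_{\lambda,n}$. \qed

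\subsection{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

A rule with $\E U=u$ satisfies $tu-\E V=\frac1n\sum_i\E[\delta_i(t-W_i)]\le r_{\bar G_n}(t)$ for all $t$. By \eqref{eq:conj}, $\E V\ge L_{\bar G_n}(u)$. Equality is attained by thresholding all $W_i$ at the $u$-quantile of $\bar G_n$, with randomization at ties. For fixed $u$, both marginal rates increase with $\E V$. Their smallest values are therefore $a_{\bar G_n}(u)$ and $b_{\bar G_n}(u)$. This proves the first claim and shows that
\[
\inf_\delta(\mFNR+\lambda\,\mFDR)=\Psi_{\lambda,\infty}(\bar G_n).
\]
Similarly, given $X$ and a decision with $k$ rejections, the conditional expectations of the FDP and FNP are at least $a_{G_n}(k/n)$ and $b_{G_n}(k/n)$. Equality holds when the $k$ smallest $W_i$ are rejected. Optimizing $k$ for each $X$ gives
\[
\inf_\delta(\FNR+\lambda\,\FDR)=\E\Psi_{\lambda,n}(G_n).
\]

Now let $\phi:[0,1]\to[0,1]$ be nonincreasing. Its GCM is nonincreasing and $[0,1]$-valued. At $\alpha\in(0,1)$ it therefore has a supporting line of slope $-\lambda$ with $0\le\lambda\le1/\alpha$, and its value there is
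\[
\sup_{0\le\lambda\le1/\alpha}\Big\{\inf_{z\in[0,1]}(\phi(z)+\lambda z)-\lambda\alpha\Big\}.
\]
For $\phi=\mopt$ and $\phi=\opt$, the inner infima are the two computed above. Finally, $\opt$ is its own GCM, because mixing two rules mixes their FDRs and FNRs. \qed

\subsection{Proof of Lemma~\ref{lem:couple}}\label{app:couple}

The case $d=0$ is trivial. Draw $\theta\sim P_\theta$ and construct $\theta'$ one coordinate at a time. Let $p_i=\mathrm{Bern}(\pi_1)$, and let $q_i$ be the conditional law under $Q$ of the $i$-th coordinate given $\theta'_1,\dots,\theta'_{i-1}$. Using fresh randomness, set $\theta_i'=1-\theta_i$ with probability
\[
f_i=\big(1-q_i(\theta_i)/p_i(\theta_i)\big)_+ ,
\]
and set $\theta_i'=\theta_i$ otherwise. Given the earlier coordinates of both sequences, $\theta_i\sim p_i$, and hence $\theta'_i\sim q_i$. So $\theta'\sim Q$.

The inequality $(1-x)_+^2\le2(x\log x-x+1)$ and the chain rule give
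\[
\sum_i\E f_i^2\le2\sum_i\E D(q_i\|p_i)\le2d .
\]
Thus $\E\|\Delta\|_1=\sum_i\E f_i\le\sqrt{2nd}$.

For $s>0$, define a law on $\{-1,0,1\}$ by $p_*(0)=\frac1{1+s}$ and $p_*(\pm1)=\frac s{2(1+s)}$. Given $\theta$ and $\Delta_{<i}$, the variable $\Delta_i$ equals $1-2\theta_i$ with probability $f_i$ and is zero otherwise. Relative entropy is at most the $\chi^2$-divergence, so
\[
D(\mathrm{Law}(\Delta_i\mid\theta,\Delta_{<i})\|p_*)\le\frac{2(1+s)}sf_i^2+(1+s)(1-f_i)^2-1\le2(1+1/s)f_i^2+s .
\]
The expectation of the left side is at least $I(\theta;\Delta_i\mid\Delta_{<i})$. Summing over $i$ gives $I(\theta;\Delta)\le4d(1+1/s)+ns$. Take $s=2\sqrt{d/n}$. \qed

\subsection{Proof of Lemma~\ref{lem:slope}}\label{app:slope}

The relative entropy between the laws of $(\theta,X/\mu)$ at signal strengths $\mu$ and $\mu'$ is $\frac n2(x-1-\log x)$, where $x=(\mu'/\mu)^2$. For estimators in $[0,1]^n$, the normalized squared error lies in $[0,1]$. So $|\mmse(\mu)-\mmse(\mu')|$ is at most the total variation distance between these laws. Pinsker's inequality gives the first claim on letting $\mu'\to\mu$.

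Let $\mathsf C=\Cov(\theta\mid X)$. The formula for the derivative of the MMSE matrix in a Gaussian channel \cite{PP09} reads $\frac{d}{d(\mu^2)}\E\mathsf C=-\E[\mathsf C\Sigma^{-1}\mathsf C]$. Hence
\[
\E\|\mathsf C\|_{\rm F}^2\le\|\Sigma\|\,\E\,\tr(\mathsf C\Sigma^{-1}\mathsf C)=\frac{n\|\Sigma\|}{2\mu}\Big|\frac d{d\mu}\mmse(\mu)\Big| ,
\]
which gives the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:phases}}\label{app:phases}

Choose $\beta\in(0,1/4)$ so small that
\begin{equation}\label{eq:beta}
\beta\Big(6+\frac12\log\frac1\epsilon\Big)\le2\epsilon^2,\qquad
\rho(\calG_\nu,\calG_{\mu_*})\le\frac{\sqrt\epsilon}2\quad\text{whenever }|\nu-\mu_*|\le2\beta\mu_* .
\end{equation}
Let $m=\lfloor\beta n\rfloor$, and let $H$ consist of the first $m$ rows of a uniformly random $n\times n$ orthogonal matrix. For $z\in\mathbb R^n$ and any real $s$ with $2s\|z\|^2<n$,
\begin{equation}\label{eq:mgf}
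\E e^{s\|Hz\|^2}\le(1-2s\|z\|^2/n)^{-m/2}.
\end{equation}
To see this, let $N\sim\calN$. The ratio $\|Hz\|^2/\|z\|^2$ is distributed as $\sum_{i\le m}N_i^2/\|N\|^2$, which is independent of $\|N\|$. The latter ratio therefore equals the conditional expectation of $\frac1n\sum_{i\le m}N_i^2$ given that ratio, and Jensen's inequality gives \eqref{eq:mgf}. Chernoff's bound then shows that, with probability $1-o(1)$,
\begin{equation}\label{eq:flat}
\max_i|(H^\top H)_{ii}-\beta|\le n^{-1/4}.
\end{equation}

\emph{Step 1: an overlap gap in a reference model.} For $\nu,\gamma\ge0$, suppose that we observe $H$ and
\[
\tilde X=\nu\theta+Z,\qquad Y=\gamma H\theta+Z',
\]
where $Z,Z'$ are standard Gaussian and $\theta,H,Z,Z'$ are independent. Let $\theta'$ be an independent draw from the posterior, and let $w=\E[\theta\mid\tilde X]$. Consider the events
\[
B_0=\{\|\theta-\theta'\|^2>\epsilon n\},\qquad B=B_0\cap\{\langle\theta-w,\theta'-w\rangle>\epsilon n\}.
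\]
Let $\varphi$ be the standard Gaussian density on $\mathbb R^m$, and let $f$ be the density of $Y$ given $(\tilde X,H)$. Given $\theta$ and the observations, the probability of $B$ is $F/f(Y)$, where
\[
F=\sum_x\Prob(\theta=x\mid\tilde X)\,\varphi(Y-\gamma Hx)
\]
and the sum is over the values $x$ of $\theta'$ for which $B$ occurs.

We bound the numerator first. The law $\Prob(\theta=\cdot\mid\tilde X)$ is a product law with mean $w$. By Hoeffding's inequality, it gives these $x$ total mass at most $e^{-2\epsilon^2n}$. For each such $x$, averaging over $Z'$ and $H$ and using \eqref{eq:mgf} gives
\[
\E\varphi(Z'+\gamma H(\theta-x))=(4\pi)^{-m/2}\,\E e^{-\gamma^2\|H(\theta-x)\|^2/4}\le\big(2\pi\epsilon(1+\gamma^2)\big)^{-m/2}.
\]
Hence $\E F\le e^{-2\epsilon^2n}(2\pi\epsilon(1+\gamma^2))^{-m/2}$.

For the denominator, let $q$ be the density of $\calN(0,(1+\gamma^2)I_m)$. Then $\Prob(f(Y)<e^{-m}q(Y))\le e^{-m}$. Also $\|Y\|^2\le(1+\gamma^2)(\|H\theta\|^2+\|Z'\|^2)$, and \eqref{eq:mgf} with $s=1/4$ gives
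\[
\Prob(\|H\theta\|^2+\|Z'\|^2>8m)\le2^me^{-2m}\le e^{-m}.
\]
So $f(Y)\ge e^{-5m}(2\pi(1+\gamma^2))^{-m/2}$ except with probability $2e^{-m}$. By \eqref{eq:beta}, for all $\nu$ and $\gamma$,
\[
\Prob(B)\le2e^{-m}+e^{5m}\epsilon^{-m/2}e^{-2\epsilon^2n}\le3e^{-m}.
\]

Next, $\Prob(\theta=x,\theta'=x'\mid H)$ is at most the Bhattacharyya coefficient of the two likelihoods, which is at most $e^{-\gamma^2\|H(x-x')\|^2/8}$. By \eqref{eq:mgf}, $\Prob(B_0)\le4^n(1+\gamma^2\epsilon/4)^{-m/2}$. Thus there is $\gamma_1=\gamma_1(\epsilon,\beta)$ such that $\Prob(B_0)\le e^{-m}$ for all $\gamma\ge\gamma_1$ and large $n$.

Set $\kappa_1=4(\gamma_1+1)^2/\mu_*^2$. Consider the $O(n^2)$ points $(\nu,\gamma)$ of the grid of mesh $1/n$ in $[0,2\mu_*]\times[0,2\mu_*\sqrt{\kappa_1}]$. By Markov's inequality and a union bound, for large $n$ we can fix a matrix $H$ satisfying \eqref{eq:flat} such that, at every grid point,
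\begin{equation}\label{eq:ogp}
\Prob(B\mid H)\le e^{-m/2},\qquad\text{and}\qquad\Prob(B_0\mid H)\le e^{-m/2}\ \text{ if }\gamma\ge\gamma_1 .
\end{equation}

\emph{Step 2: the correlation matrices.} Let $\Lambda$ be the positive diagonal matrix whose square is the diagonal of $(I_n+\kappa H^\top H)^{-1}=I_n-\frac\kappa{1+\kappa}H^\top H$. Define
\[
\Sigma(\kappa)=\Lambda^{-1}(I_n+\kappa H^\top H)^{-1}\Lambda^{-1}.
\]
This is a continuous path of correlation matrices starting at $I_n$. By \eqref{eq:flat}, its eigenvalues lie in $[(1+\kappa_1)^{-1},2]$ for large $n$. By sufficiency, the model \eqref{eq:model} with this covariance is equivalent to observing
\[
\tilde X=\mu\Lambda\theta+Z,\qquad Y=\mu\sqrt\kappa\,H\Lambda\theta+Z'.
\]

Let $(\nu,\gamma)$ be a grid point nearest to $\mu\sqrt{1-\beta\kappa/(1+\kappa)}\,(1,\sqrt\kappa)$. For large $n$ we have $|\nu-\mu_*|\le2\beta\mu_*$, and $\gamma\ge\gamma_1$ when $\kappa=\kappa_1$. By \eqref{eq:flat}, the design matrices of this model and of the reference model at $(\nu,\gamma)$ differ by $O(n^{-1/4})$ in spectral norm.

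For a large constant $K_0$, the event $\|(\tilde X,Y)\|\le K_0\sqrt n$ has probability $1-o(1)$. On it the two likelihoods agree up to a factor $e^{O(n^{3/4})}$, uniformly in $\theta$. The same is then true of the two joint densities of $(\theta,\tilde X,Y,\theta')$. Keep $w$ as the function of $\tilde X$ defined in the reference model. It follows from \eqref{eq:ogp} that in the actual model $\Prob(B)=o(1)$, and that $\Prob(B_0)=o(1)$ when $\kappa=\kappa_1$. These estimates, and those below, are uniform in $\mu$ and $\kappa$. Since $\mmse(\mu)=\frac1{2n}\E\|\theta-\theta'\|^2$, claim (ii) follows.

\emph{Step 3: from overlaps to the Lfdr.} Let $\hat\theta$ and $\mathsf C$ be the posterior mean and covariance in the actual model. For any $z\in[0,1]^n$ determined by the data, $\langle\theta-z,\theta'-z\rangle$ has conditional mean $\|\hat\theta-z\|^2$. Its conditional variance is
\[
\|\mathsf C\|_{\rm F}^2+2(\hat\theta-z)^\top\mathsf C(\hat\theta-z)\le\|\mathsf C\|_{\rm F}^2+2n\|\mathsf C\|_{\rm F},
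\]
which has expectation $O(n^{7/4})$ by Lemma~\ref{lem:slope}. Taking $z=(\frac12,\dots,\frac12)$ and then $z=w$ gives
\[
\|\theta-\theta'\|^2=2n\,v(G_n)+o_\Prob(n),\qquad\langle\theta-w,\theta'-w\rangle=\|\hat\theta-w\|^2+o_\Prob(n).
\]
As $\Prob(B)=o(1)$, with probability $1-o(1)$ either $v(G_n)\le\epsilon$ or $\|\hat\theta-w\|^2\le2\epsilon n$.

Consider the first case. For $t,x\in[0,1]$ we have $0\le t(1-x)-(t-x)_+\le x(1-x)$, and $r_{\calG_\infty}(t)=t\pi_1$. Also $\frac1n\sum_i(1-W_i)=\E[\bar\theta\mid X]=\pi_1+o_\Prob(1)$. Hence $\rho(G_n,\calG_\infty)\le\epsilon+o_\Prob(1)$.

In the second case, $G_n$ is within $\sqrt{2\epsilon}$ of the empirical law of the $1-w_i$. Each $w_i$ is a $\nu/4$-Lipschitz function of $\tilde X_i=\nu\theta_i+Z_i+O(n^{-1/4})$. By Chebyshev's inequality and \eqref{eq:L1}, that empirical law is within $o_\Prob(1)$ of $\calG_\nu$. By \eqref{eq:beta},
\[
\rho(G_n,\calG_{\mu_*})\le(\sqrt2+1/2)\sqrt\epsilon+o_\Prob(1).
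\]
Since $\sqrt2+1/2<2$, claim (i) follows. \qed

\end{document}
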